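# Zero-cycles on Voisin's Calabi–Yau manifolds in all dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $r\ge2$ and $n+1=\binom{r+3}{2}$. Let $Y\subset\mathbb P^n_{\mathbb C}$ be a general cubic hypersurface, and let $X=F_r(Y)$ be its variety of $r$-planes. This is a Calabi–Yau manifold, whose dimension we call $N$.

For a general $P\in X$, a unique $(r+1)$-plane is tangent to $Y$ along $P$. It cuts out $2P+P'$ on $Y$. The *Voisin map* $\Psi:X\dashrightarrow X$ sends $P$ to $P'$ [V1]. We write $\Psi_*$ and $\Psi^*$ for the actions of the closure of its graph.

### Previous results

The best results I know are those of the source paper of Bai [B]. (I could not search the literature, and I recall no later improvement.) Bai proves for all $r$ that $\Psi$ multiplies the holomorphic volume form by $(-2)^{r+1}$. For **$r=2$ only**, Bai also proves the following.

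* $\Psi_*=-8$ on zero-cycles of degree zero (Theorem B).
* The fixed locus of $\Psi$ is a constant cycle subvariety.
* Zero-cycles that are polynomials in divisors and Chern classes are supported on the indeterminacy locus of $\Psi$ (Theorem C).

The analogues of the first two statements for $r\geq3$ are conjectures in [B]. Two further problems are left open there for every $r\ge2$. One is whether the indeterminacy locus is a constant cycle subvariety (Question 1). The other is Voisin's conjecture that the degree map is injective on zero-cycles generated by divisors and Chern classes (Conjecture 1.1).

### New results

We settle all four problems for $X$, for every $r\ge 2$, and prove stronger statements about products. Call a class on $X$ *tautological* if it is restricted from the Grassmannian.

**Theorem.** *Let $r\ge2$. There is a point $o\in X$ such that the following hold in the integral Chow group of zero-cycles of $X$.*

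**(A)** *For every zero-cycle $z$ of degree zero,*
$$\Psi_*z=\Psi^*z=(-2)^{r+1}z.$$

**(B)** *Every point of the indeterminacy locus of $\Psi$, of the closure of its fixed locus, or of a rational curve in $X$ is rationally equivalent to $o$.*

**(C)** *If $\tau$ is tautological of codimension $a>0$ and $z$ is any cycle of dimension $a$, then $\tau\cdot z\in\mathbb Z\,o$. In particular, Voisin's conjecture holds for $X$.*

**(D)** *The product of any two cycles of codimensions $a$ and $N-a$ lies in $\mathbb Z\,o$ whenever $0<a\le 2r$. For $r=2$ this holds for all $0<a<N=11$. For $r=3$ it holds for all $0<a<N=24$ except possibly $a=12$.*

The hypothesis $r\ge2$ is necessary in (A): for $r=1$, both $-2$ and $4$ occur as eigenvalues of $\Psi_*$ on cycles of degree zero [SV]. Part (D) is an analogue of theorems for K3 surfaces [BV] and for general Calabi–Yau complete intersections [V3, Fu]. I do not claim (D) in all codimensions when $r\geq 3$.

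### Method and credit

We treat the varieties $F_s(Y)$, for $s\le r+1$, simultaneously. A cycle is called *primitive* if all incidence correspondences to smaller linear spaces kill it. Every dimension-preserving self-correspondence defined over the whole space of cubics acts on primitive cycles by a scalar. We compute this scalar on a single test class in the universal family (Lemma 3).

For $\Psi$ the scalar is $(-2)^{r+1}$. For a suitable correspondence passing through $F_{r+1}(Y)$, it is, up to sign, the degree of a nonempty Fano scheme. This forces primitive cycles of small dimension on $F_s(Y)$ to vanish for $s<r$.

Stratifying the fibre square of a universal family is a technique of Voisin [V2], also used by Fu–Laterveer–Vial and in [B]. Using linear spaces to kill small Chow groups goes back to Paranjape, Esnault–Levine–Viehweg and Otwinowska; the case $j=1$ of Proposition 4 is essentially in [O]. The definition of primitivity is modelled on cuspidality in representation theory.

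## 2. Notation and standard tools

From now on Chow groups have rational coefficients, and $e(\cdot)$ denotes the top Chern class. Put
$$k=r+1\ge3,\qquad m=\tbinom{k+2}{2},\qquad M=\tbinom{k+1}{2}=m-k-1,\qquad s_j=\tbinom{j+2}{3}.$$
Let $V=\mathbb C^m$, let $G_j=\mathrm{Gr}(j,V)$, and let $B=\mathrm{Sym}^3V^*$, regarded as an affine space. For $0\le j\le k+1$ define
$$\mathcal X_j=\{(f,E)\in B\times G_j: f|_E=0\}.$$
This is a vector bundle over $G_j$, and it is projective over $B$. Its fibre $X_j$ over a general $f\in B$ is smooth of dimension $d_j=j(m-j)-s_j$. Thus $X_0$ is a point, $X_1=Y$ and $X_k=X$. We write $h$ for Plücker classes.

### Fano schemes

We use the following theorem of Debarre and Manivel [DM, Théorèmes 2.1 and 3.4].

> Consider a general complete intersection of degrees $e_1,\dots,e_s\geq 2$ in $\mathbb P^\nu$. Put $\delta=(\rho+1)(\nu-\rho)-\sum_i\binom{e_i+\rho}{\rho}$ and $\delta_-=\min(\delta,\nu-2\rho-s)$. If $\delta_-\ge0$, its scheme of $\rho$-planes is nonempty and smooth of dimension $\delta$. Restriction from the Grassmannian is an isomorphism on rational cohomology in degrees less than $\delta_-$.

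We have $d_{k+1}=(k+1)(k^2-k-3)/3>0$ and $m-2k-2>0$, so $X_{k+1}\ne\emptyset$.

For $X$ we have $\delta_-\ge4$. Hence $X$ is connected, $b_1(X)=0$, and $CH^1(X)=\mathbb Qh$. By Roitman's theorem [R], the torsion in the integral Chow group of zero-cycles injects into the Albanese variety, which is zero here. It therefore suffices to prove the Theorem with rational coefficients.

### Relative correspondences

Let $\mathcal P,\mathcal Q$ be smooth varieties that are projective, but not necessarily flat, over $B$. A *relative correspondence* from $\mathcal P$ to $\mathcal Q$ is an element of $CH_*(\mathcal P\times_B\mathcal Q)$. Composition is defined by
$$\Gamma'\circ\Gamma=\mathrm{pr}_{13*}\,\Delta_{\mathcal Q}^!(\Gamma\times\Gamma'),$$
where $\Delta_{\mathcal Q}^!$ is the refined Gysin map of the diagonal of $\mathcal Q$. We use these standard properties ([CH, §2]; [F, Chapters 6, 8, 16]).

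* Composition is associative and compatible with transposition.
* Relative correspondences act on the Chow groups of the total spaces, compatibly with composition. Graphs act by push-forward and their transposes by pull-back.
* Restriction to the fibres over a point of $B$ where the families are smooth gives ordinary correspondences, compatibly with composition.

An identity of relative correspondences can therefore be applied both to total spaces and to general fibres.

### A push-forward formula

Let $\bar g:P\to Q$ be a morphism of smooth projective varieties. Let $\mathcal P\subset B\times P$ and $\mathcal Q\subset B\times Q$ be vector subbundles with $\mathcal P\subset\bar g^*\mathcal Q$, and let $g:\mathcal P\to\mathcal Q$ be the induced map. Identify $CH^*(\mathcal P)=CH^*(P)$ and $CH^*(\mathcal Q)=CH^*(Q)$. Then
$$g^*=\bar g^*,\qquad g_*x=\bar g_*\big(x\cdot e(\bar g^*\mathcal Q/\mathcal P)\big).\tag{1}$$
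Indeed, $\mathcal P$ is the zero scheme in $\bar g^*\mathcal Q$ of the tautological section of the quotient bundle.

## 3. Raising and lowering operators

For $i\le j$, let $G_{i,j}$ be the variety of flags $A\subset E\subset V$ of dimensions $i$ and $j$. Put
$$\mathcal X_{i,j}=\{(f,A\subset E):f|_E=0\}.$$
It has projections $p:\mathcal X_{i,j}\to\mathcal X_j$ and $q:\mathcal X_{i,j}\to\mathcal X_i$. The map $p$ is a Grassmann bundle of relative dimension $i(j-i)$.

For $\alpha\in CH^*(G_{i,j})$, the class $\alpha\cap[\mathcal X_{i,j}]$ defines two mutually transposed relative correspondences:
$$D^{i,j}_\alpha=q_*(\alpha\cdot p^*(-))\ \text{ from }\mathcal X_j\text{ to }\mathcal X_i,\qquad U^{i,j}_\alpha=p_*(\alpha\cdot q^*(-))\ \text{ from }\mathcal X_i\text{ to }\mathcal X_j.$$
We omit $\alpha$ when $\alpha=1$, and use the same symbols on the fibres.

**Definition.** A class $z$ on $\mathcal X_j$ or on $X_j$ is *primitive* if $D^{i,j}_\alpha z=0$ for all $i<j$ and all $\alpha$.

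**Lemma 1.** *For $i\le j\le l$, each composite $D^{i,j}_\alpha D^{j,l}_\beta$ has the form $D^{i,l}_\gamma$. Likewise $U^{j,l}_\beta U^{i,j}_\alpha=U^{i,l}_\gamma$.*

*Proof.* By flat base change, the first composite is given by the class $\alpha\beta$ on the variety of $(f,A\subset E\subset L)$ with $f|_L=0$. Take $\gamma$ to be the push-forward of $\alpha\beta$ under the map of flag varieties that forgets $E$. The second statement is the transpose of the first. ∎

**Lemma 2.** *The group $CH_*(\mathcal X_j\times_B\mathcal X_l)$ is spanned by the correspondences $U^{i,l}_\beta D^{i,j}_\alpha$ with $0\le i\le\min(j,l)$.*

*Proof.* Let $Z_i\subset\mathcal X_j\times_B\mathcal X_l$ be the closed set of $(f,E,E')$ with $\dim(E\cap E')\ge i$. Put
$$H_i=\mathcal X_{i,j}\times_{\mathcal X_i}\mathcal X_{i,l}=\{(f,A,E,E'):A\subset E\cap E',\ f|_E=0,\ f|_{E'}=0\}.$$
The correspondence $U^{i,l}_\beta D^{i,j}_\alpha$ is the push-forward under $H_i\to Z_i$ of
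$$\alpha\beta\cap\Delta_{\mathcal X_i}^![\mathcal X_{i,j}\times\mathcal X_{i,l}].$$

Let $O_i\subset G_{i,j}\times_{G_i}G_{i,l}$ be the open set where $A=E\cap E'$, and let $H_i^\circ\subset H_i$ be its preimage. Then $H_i^\circ$ is the full preimage of $Z_i\setminus Z_{i+1}$ and maps isomorphically onto it.

Since $\mathrm{Sym}^3E\cap\mathrm{Sym}^3E'=\mathrm{Sym}^3(E\cap E')$, the scheme $H_i^\circ$ is a vector bundle over $O_i$ of rank $\dim B-s_j-s_l+s_i$. So it is smooth of the expected dimension $\dim\mathcal X_{i,j}+\dim\mathcal X_{i,l}-\dim\mathcal X_i$. The class above therefore restricts to $\alpha\beta\cap[H_i^\circ]$.

By the Grassmann bundle formula, the products $\alpha\beta$ span $CH^*(G_{i,j}\times_{G_i}G_{i,l})$. Hence they span $CH^*(O_i)=CH^*(H_i^\circ)$. The lemma follows by descending induction on $i$ from the exact sequences
$$CH_*(Z_{i+1})\to CH_*(Z_i)\to CH_*(Z_i\setminus Z_{i+1})\to0.\qquad∎$$

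Let $\epsilon_j\in CH^*(\mathcal X_j)=CH^*(G_j)$ correspond to the class of a point of $G_j$. It is nonzero on the total space, and it is our test class.

**Lemma 3.** *The class $\epsilon_j$ is primitive.*

*Proof.* Let $i<j$, and let $K_{i,j}=\ker(\mathrm{Sym}^3E^*\to\mathrm{Sym}^3A^*)$ on $G_{i,j}$. Let $\bar p,\bar q$ be the projections of $G_{i,j}$ to $G_j,G_i$. By (1),
$$D^{i,j}_\alpha x=\bar q_*\big(\alpha\cdot e(K_{i,j})\cdot\bar p^*x\big).\tag{2}$$
The class $\bar p^*\epsilon_j$ has dimension $i(j-i)$ on $G_{i,j}$, whereas
$$\operatorname{rk}K_{i,j}=s_j-s_i>\tbinom{i+1}{2}(j-i)\ge i(j-i).$$
Thus $e(K_{i,j})\cdot\bar p^*\epsilon_j=0$. ∎

## 4. Vanishing of primitive cycles of small dimension

**Proposition 4.** *Let $1\le j\le k-1$ and $c<j(k+1-j)$. On $CH_c(X_j)$, the identity is a sum of operators $U^{i,j}_\beta D^{i,j}_\alpha$ with $i<j$. In particular, every primitive class in $CH_c(X_j)$ is zero.*

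*Proof.* Put $l=k+1$ and $t=l-j\ge2$, and set
$$\delta=tM-(s_l-s_j)+jt.$$

*Step 1: $\delta\ge0$.* We have $s_l-s_j=\sum_{i=j+1}^{k+1}\binom{i+1}2$, and the last summand is $M+k+1=M+j+t$. Therefore
$$\delta=(j-1)(t-1)-1+\sum_{i=j+1}^{k}\Big(M-\tbinom{i+1}2\Big).$$
Each term of the sum is nonnegative, which settles the case $j\ge2$. If $j=1$, the term $i=2$ equals $M-3\ge3$, because $k\geq 3$.

*Step 2: a correspondence through $X_{k+1}$.* Using the Plücker class $h$ of $G_l$, define
$$\Theta=D^{j,l}\circ U^{j,l}_{h^\delta}.$$
We have $\dim\mathcal X_{j,l}-\dim\mathcal X_j=\delta-jt$. So $U^{j,l}_{h^\delta}$ lowers dimension by $jt$, while $D^{j,l}$ raises it by $jt$. Thus $\Theta$ preserves dimension. It kills $CH_c(X_j)$, because $CH_{c-jt}(X_l)=0$.

Apply Lemma 2 to $\Theta$. The terms with $i=j$ are multiplications by classes from $G_j$. Taking homogeneous parts, we get
$$\Theta=\lambda\cdot\mathrm{id}+\sum_{i<j}U^{i,j}_\beta D^{i,j}_\alpha,\qquad\lambda\in\mathbb Q.$$
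Here and below, such a sum may have several terms for each $i$. It remains to prove that $\lambda\ne0$.

*Step 3: a formula for $\lambda$.* By Lemma 3, $\Theta\epsilon_j=\lambda\epsilon_j$. Fix $A\in G_j$ and let
$$Z=\{(L,A')\in G_l\times G_j: A\subset L,\ A'\subset L\}.$$
This is a Grassmann bundle over $G'=\mathrm{Gr}(t,V/A)$. By (1) and (2),
$$\lambda=\int_Zh^\delta\, e(K),\qquad\text{where } K^*=\mathrm{Sym}^3L/\mathrm{Sym}^3A'.$$

Choose a basis $b_1,\dots,b_j$ of $A$. The tensor $\phi=b_1^3+\dots+b_j^3$ defines a section of $K^*$. If $\phi\in\mathrm{Sym}^3A'$, then contracting twice with linear forms dual to the $b_i$ shows that each $b_i$ lies in $A'$. This argument works over any $\mathbb C$-algebra. So the zero scheme of the section is exactly the smooth subvariety $\Sigma=\{A'=A\}\cong G'$.

Let $S=L/A$ be the tautological bundle on $G'$. The normal bundle of $\Sigma$ in $Z$ is $A^*\otimes S$. The bundle $K^*|_\Sigma$ has a filtration with graded pieces
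$$\mathrm{Sym}^2A\otimes S,\qquad A\otimes\mathrm{Sym}^2S,\qquad\mathrm{Sym}^3S.$$
By the excess intersection formula [F, §6.3], $e(K^*)$ is the push-forward from $\Sigma$ of $e(K^*|_\Sigma/N_{\Sigma/Z})$. Since $\binom{j+1}2-j=\binom j2$, we obtain
$$\lambda=\pm\int_{G'}h^\delta\; e\Big((S^*)^{\oplus\binom j2}\oplus(\mathrm{Sym}^2S^*)^{\oplus j}\oplus\mathrm{Sym}^3S^*\Big).\tag{3}$$

*Step 4: nonvanishing.* A general section of the bundle in (3) cuts out the scheme of $(t-1)$-planes in a general intersection of $j$ quadrics and one cubic in $\mathbb P^\nu$, where
$$\nu=m-1-j-\tbinom j2=jt+\tbinom{t+1}2-1.$$
Its expected dimension is $\delta\ge0$. Moreover
$$\nu-2(t-1)-(j+1)=j(t-1)+\tfrac12t(t-3)\ge0.$$
By the Debarre–Manivel theorem, this scheme is nonempty and smooth of dimension $\delta$. The integral in (3) is its Plücker degree, which is positive. ∎

For example, when $r=2$ and $j=2$, the integral counts the lines on a Calabi–Yau threefold of type $(2,2,3)$. In the excluded case $r=j=1$, the argument would need a line on a general K3 surface of type $(2,3)$, and there is none.

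**Corollary 5.** *Let $1\le l\le k$. Let $z\in CH_c(X_l)$ satisfy $\deg(\tau z)=0$ for all $\tau\in CH^c(G_l)$.*

1. *If $l=k$ and $c=0$, then $z$ is primitive.*
2. *If $l=k$, $c=1$ and $D^{1,k}z=0$, then $z$ is primitive.*
3. *If $l<k$ and $c\le k-l$, then $z=0$.*

*Proof.* We show by induction on $j\le\min(l,k-1)$ that $D^{j,l}_\alpha z=0$ for all homogeneous $\alpha$. This gives all three statements, since $D^{l,l}=\mathrm{id}$.

The case $j=0$ is the hypothesis on degrees. For $j\ge1$, the class $D^{j,l}_\alpha z$ is primitive, by Lemma 1 and induction. Its dimension is $c-\operatorname{codim}\alpha+j(l-j)$. By Proposition 4, it vanishes if
$$c-\operatorname{codim}\alpha<j(k+1-l).$$
This always holds in cases 1 and 3. In case 2 it fails only when $j=1$ and $\alpha$ is a scalar, and then the vanishing is assumed. ∎

Statement 3 is not needed below. It shows that the cycle class map is injective on $CH_c(F_s(Y))$ for $s<r$ and $c\le r-s$. This extends Bai's theorem that $CH_1(F_1(Y))=\mathbb Q$ for $r=2$.

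## 5. The Voisin map as a relative correspondence

Let $T$ be the variety of triples $(E,L,E')$, where $L\in G_{k+1}$ and $E,E'$ are hyperplanes in $L$. Let $\bar u,\bar v:T\to G_k$ record $E$ and $E'$ respectively. Consider the line subbundles $\Lambda=(L/E)^*$ and $\Lambda'=(L/E')^*$ of $L^*$, and put $\zeta=c_1(\Lambda)$. Define
$$\mathcal W=\{(f,E,L,E')\in B\times T:\ f|_L\in\Lambda^2\Lambda'\subset\mathrm{Sym}^3L^*\},$$
with induced maps $u,v:\mathcal W\to\mathcal X_k$.

The variety $\mathcal W$ is a vector subbundle of $\bar u^*\mathcal X_k$, with quotient
$$R=\Lambda\otimes(\mathrm{Sym}^2L^*/\Lambda\Lambda').$$
The rank of $R$ and the relative dimension of $\bar u$ both equal $m-1$. So $\mathcal W$ is smooth and irreducible, of the same dimension as $\mathcal X_k$. Its general fibre $W$ over $B$ is smooth of pure dimension $N$.

For $(f,E)\in\mathcal X_k$, differentiating $f$ gives a linear map
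$$\partial_E:V/E\to\mathrm{Sym}^2E^*$$
between spaces of dimensions $M+1$ and $M$. The cubic $f|_L$ is divisible by the square of the equation of $E$ exactly when $L/E\subset\ker\partial_E$. Define two closed subsets of $\mathcal X_k$.

* $\mathcal I_0$ is the locus where $\partial_E$ is not surjective. For fixed $E$, the linear map $f\mapsto\partial_E$ is surjective, so $\mathcal I_0$ has codimension $2$.
* $\mathcal I_1$ is the image of $\mathcal X_{k,k+1}$. It has codimension at least $(s_{k+1}-s_k)-M=k+1$.

Outside $\mathcal I_0\cup\mathcal I_1$, the spaces $L$ and $E'$ are uniquely determined and vary regularly with $(f,E)$. There $u$ is an isomorphism and $vu^{-1}$ is the Voisin map.

Let $I_0,I_1\subset X$ be the fibres of these loci over our general $f$, and put $I=I_0\cup I_1$. Then $I$ has codimension at least $2$ and contains the indeterminacy locus of $\Psi$. Since $\mathcal W$ is irreducible and $f$ is general, $\dim u^{-1}(I)<N$. Hence $u:W\to X$ is birational, and
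$$\Psi_*=v_*u^*,\qquad\Psi^*=u_*v^*.$$
We use the same symbols for the relative correspondences defined by $\mathcal W$.

We next recall a divisor computation from [B]. On $X\setminus I_0$ there is an exact sequence
$$0\to\Lambda^*\to V/E\to\mathrm{Sym}^2E^*\to0,\tag{4}$$
so $\zeta=kh$ there. On the open subset of $W$ where $f|_L\neq0$, this section trivializes $\Lambda^2\Lambda'$. Since $c_1(L^*)=u^*h+\zeta=v^*h+c_1(\Lambda')$, it follows that
$$v^*h=u^*h+3\zeta\quad\text{on }W\setminus u^{-1}(I_1),\tag{5}$$
$$v^*h=(3k+1)\,u^*h\quad\text{on }W\setminus u^{-1}(I).\tag{6}$$

**Proposition 6.** *For $1\le j\le k$ there are identities of relative correspondences*
$$\Psi^*\,U^{j,k}=(-2)^jU^{j,k}+\sum_{i<j}U^{i,k}_\beta D^{i,j}_\alpha,\tag{7}$$
$$D^{j,k}\,\Psi_*=(-2)^jD^{j,k}+\sum_{i<j}U^{i,j}_\alpha D^{i,k}_\beta.\tag{8}$$

*Proof.* Identity (8) is the transpose of (7). By Lemma 2 and homogeneity, (7) holds with some $\lambda\in\mathbb Q$ in place of $(-2)^j$. We compute $\lambda$.

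For a subspace $A\subset V$, let $\sigma_A\in CH^*(G_k)$ be the class of $\{E:E\supset A\}$. Choose $E_0=A\oplus C\subset V$ with $\dim A=j$ and $\dim C=k-j$. Then $U^{j,k}\epsilon_j=\sigma_A$ and $\int_{G_k}\sigma_A\sigma_C=1$.

Applying our identity to $\epsilon_j$ gives $\Psi^*\sigma_A=\lambda\sigma_A$ in $CH^*(\mathcal X_k)$, by Lemma 3. Hence, by (1),
$$\lambda=\int_Te(R)\,\bar u^*\sigma_C\,\bar v^*\sigma_A=\int_{T'}e(R),\qquad T'=\{C\subset E,\ A\subset E'\}\subset T.$$
For the second equality, note that the scheme $T'$ is a $\mathbb P^j\times\mathbb P^{k-j}$-bundle over $\{L:L\supset E_0\}\cong\mathbb P^M$. It is therefore smooth of the expected dimension $m-1$.

On $T'$, the forms in $\Lambda'$ vanish on $A$. Evaluating quadrics at a basis of $A$ thus gives a surjection $R\to\Lambda^{\oplus j}$. Let $R'$ be its kernel, so that $e(R)=\zeta^je(R')$.

The restriction map $\Lambda\to A^*$ is a section of $(\Lambda^*)^{\oplus j}$. Its zero scheme is $T''=\{E=E_0\}\subset T'$, which is smooth of codimension $j$. So $[T'']=(-\zeta)^j$, and
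$$\lambda=(-1)^j\int_{T''}e(R').$$

The variety $T''$ is a $\mathbb P^{k-j}$-bundle over $\mathbb P^M$, and on it $\Lambda$ is the pull-back of $\mathcal O_{\mathbb P^M}(1)$. The exact sequence
$$0\to\Lambda\otimes E'^*\to\mathrm{Sym}^2L^*/\Lambda\Lambda'\to\mathrm{Sym}^2E_0^*\to0$$
gives, in the Grothendieck group of $T''$,
$$[R']=(M-j)[\Lambda]+j[\Lambda^2]+[\Lambda^2\otimes(E'/A)^*].$$
Therefore $e(R')=2^j\zeta^M\,e(\Lambda^2\otimes(E'/A)^*)$.

The class $\zeta^M$ is that of a fibre $\mathbb P^{k-j}$. On this fibre $\Lambda$ is trivial, and $(E'/A)^*$ is the universal quotient bundle, whose top Chern class has degree $1$. Hence $\lambda=(-2)^j$. ∎

## 6. Proof of the Theorem

### Part (A)

Take $j=k$ in Proposition 6. Since $U^{k,k}=D^{k,k}=\mathrm{id}$, we get
$$\Psi_*z=\Psi^*z=(-2)^kz\qquad\text{for every primitive }z\in CH_*(X).\tag{9}$$
Zero-cycles of degree zero are primitive by Corollary 5(1). This proves (A). ∎

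### Intersecting curves with a divisor

Define $o=h^N/\deg(h^N)\in CH_0(X)$.

**Proposition 7.** *We have $h\cdot CH_1(X)=\mathbb Q\,o$ and $\Psi_*o=o$.*

*Proof.* Let $z\in CH_1(X)$. Since $I$ has codimension at least $2$, the moving lemma represents $z$ by a cycle disjoint from $I$. By (6), the class $v^*h-(3k+1)u^*h$ is supported on $u^{-1}(I)$, so its product with $u^*z$ is zero. Applying $v_*$ gives
$$h\cdot\Psi_*z=(3k+1)\,\Psi_*(hz).\tag{10}$$

Suppose that $\deg(hz)=0$. By (A), equation (10) becomes
$$h\cdot\Psi_*z=(3k+1)(-2)^k\,hz.\tag{11}$$
If $z$ is primitive, the left side equals $(-2)^khz$ by (9). So $hz=0$ in that case.

For an arbitrary $z$ with $\deg(hz)=0$, put $z'=\Psi_*z+2z$. By (11), $\deg(hz')=0$. All the classes $D^{0,k}_\beta z$ vanish, so (8) with $j=1$ gives $D^{1,k}z'=0$. By Corollary 5(2), $z'$ is primitive. Hence
$$0=hz'=\big((3k+1)(-2)^k+2\big)\,hz,$$
and so $hz=0$.

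Thus the degree map is injective on $h\cdot CH_1(X)$, which proves the first assertion. Taking $z=h^{N-1}$ in (10) now gives $\Psi_*o\in\mathbb Q\,o$. Since $\Psi_*$ preserves the degree of zero-cycles, $\Psi_*o=o$. ∎

### Part (B)

If $x$ lies on a rational curve $\Gamma\subset X$, then $h\cdot[\Gamma]=(\deg\Gamma)[x]$. Proposition 7 gives $[x]=o$.

Each point of $I_1$ lies on a $\mathbb P^k\subset X$, formed by the hyperplanes of some $L\in X_{k+1}$. So each point of $I_1$ has class $o$. Since $X_{k+1}\neq\emptyset$, the class $o$ is represented by a point.

Because $u:W\to X$ is a birational morphism of smooth projective varieties, $u_*$ and $u^*$ are inverse isomorphisms on $CH_0$. Hence $\Psi_*[u(w)]=[v(w)]$ for every $w\in W$. By (A) and Proposition 7,
$$[v(w)]-o=(-2)^k\big([u(w)]-o\big)\qquad\text{for all }w\in W.\tag{12}$$

Let $x=E$ be a point of $I_0\setminus I_1$. The reduced fibre $u^{-1}(x)$ is the projective space of lines in $\ker\partial_E$, which has positive dimension. By (5), $v^*h$ restricts on it to the ample class $3\zeta$. So for $w$ in this fibre, $v(w)$ lies on a rational curve and has class $o$. Then (12) gives $[x]=o$. Thus **every point of $I$ has class $o$**, and this includes the indeterminacy locus.

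Finally, suppose that $\Psi$ is defined at $x$ and $\Psi(x)=x$. Then (12) gives $(1-(-2)^k)([x]-o)=0$, so $[x]=o$. This extends to the closure of the fixed locus, because a zero-cycle on a projective variety can be moved into any dense open subset. ∎

### Part (C)

Let $p_a$ be the $a$-th power sum of the Chern roots of $E^*$. These classes generate the tautological ring. Take Chern characters in (4) and use $\zeta=kh$. For every $a\ge1$ we obtain, on $X\setminus I_0$,
$$\big(k+2^{a-1}+(-1)^a\big)\,p_a+\frac12\sum_{b=1}^{a-1}\binom ab\,p_b\,p_{a-b}+(-kh)^a=0.$$
The coefficient of $p_a$ is positive. By induction, $p_a\in\mathbb Q\,h^a$ on $X\setminus I_0$.

So every tautological class $\tau$ of codimension $a>0$ can be written as $\mu h^a+\tau'$, with $\mu\in\mathbb Q$ and $\tau'$ supported on $I_0$. Let $z\in CH_a(X)$. Then $h^az\in\mathbb Q\,o$ by Proposition 7. The zero-cycle $\tau'z$ is supported on $I_0$, so it lies in $\mathbb Q\,o$ by the proof of (B). Hence $\tau z\in\mathbb Q\,o$.

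We have $CH^1(X)=\mathbb Qh$ and $[T_X]=[E^*\otimes V/E]-[\mathrm{Sym}^3E^*]$. So divisors and Chern classes of $X$ are tautological, and Voisin's conjecture follows from the case $a=N$, $z=[X]$. ∎

### Part (D)

For classes $x,y$ of complementary codimensions, let $\langle x,y\rangle$ be the image of $xy$ in $CH_0(X)/\mathbb Q\,o$.

On $X\setminus I$, the operator $\Psi^*$ is pull-back by a morphism, so it is multiplicative there. Hence $\Psi^*(xy)-\Psi^*x\cdot\Psi^*y$ is supported on $I$, and lies in $\mathbb Q\,o$. In the same way, (6) gives $\Psi^*(h^N)-(3k+1)^Nh^N\in\mathbb Q\,o$, so $\Psi^*o\in\mathbb Q\,o$. Together with (A), these facts give
$$\langle\Psi^*x,\Psi^*y\rangle=(-2)^k\langle x,y\rangle.\tag{13}$$

Let $J\subset CH^*(X)$ be the ideal generated by tautological classes of positive codimension. By (C), $J$ pairs to zero with everything. Define graded subspaces of $CH^*(X)$ by
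$$P_j=U^{j,k}\big(CH^*(X_j)\big),\qquad P_{<j}=J+\sum_{i<j}P_i.$$
Thus $P_0=\mathbb Q[X]$ and $P_k=CH^*(X)$.

The ring $CH^*(G_{i,k})$ is generated by classes from $G_i$ and $G_k$. By the projection formula, the image of every $U^{i,k}_\beta$ therefore lies in $P_i+J$. So (7) gives
$$\Psi^*x-(-2)^jx\in P_{<j}\qquad\text{for }x\in P_j.\tag{14}$$

For $w\in CH_c(X_j)$, the class $U^{j,k}w$ has codimension $d_j-c-j(k-j)$. Put
$$\nu_j=d_j-j(k-j)-j(k+1-j)=j\tbinom k2-\tbinom j3.$$
Proposition 4 and Lemma 1 then give
$$P_j\cap CH^a(X)\subset P_{<j}\qquad\text{if }1\le j\le k-1\text{ and }a>\nu_j.\tag{15}$$

Now fix $0<a<N$ and assume:

$(\ast)$ *There is no $i\in\{1,\dots,k-1\}$ with both $a\le\nu_i$ and $N-a\le\nu_{k-i}$.*

We claim that $\langle x,y\rangle=0$ for all $x\in P_i\cap CH^a(X)$ and $y\in P_j\cap CH^{N-a}(X)$. We argue by induction on $i+j$.

If $i=0$ or $j=0$, one of the two classes is zero. Otherwise, by induction and (C), in these codimensions $P_{<i}$ pairs to zero with $P_j+P_{<j}$, and $P_i$ pairs to zero with $P_{<j}$. There are two cases.

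* If $i+j\ne k$, then (13) and (14) give $(-2)^k\langle x,y\rangle=(-2)^{i+j}\langle x,y\rangle$. So $\langle x,y\rangle=0$.
* If $i+j=k$, then $(\ast)$ and (15) give $x\in P_{<i}$ or $y\in P_{<j}$. Again $\langle x,y\rangle=0$.

Taking $i=j=k$ shows that $(\ast)$ implies $CH^a(X)\cdot CH^{N-a}(X)\subset\mathbb Q\,o$.

It remains to check $(\ast)$ in the stated cases. We have $\nu_k=N-k$, and $\nu_{j+1}-\nu_j=\binom k2-\binom j2>0$ for $j<k$. Hence
$$\nu_j\le\nu_{k-1}=N-2k+1\qquad\text{for }j\le k-1.$$
So $(\ast)$ holds whenever $a\le2k-2=2r$.

For $r=2$ we have $(\nu_1,\nu_2)=(3,6)$ and $N=11>3+6$, so $(\ast)$ holds for every $a$. For $r=3$ we have $(\nu_1,\nu_2,\nu_3)=(6,12,17)$ and $N=24$, so $(\ast)$ fails only for $a=12$. This completes the proof of the Theorem. ∎
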